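\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bsig}{{\bm{\sigma}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\brho}{{\bm{\rho}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\bom}{{\bm{\omega}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rG}{r_{\mathcal{N}}}
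\newcommand{\rmin}{r_{\min}}
\DeclareMathOperator{\Tr}{Tr}

\title{Tensorial free cumulants for arbitrary scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tensorial free cumulants of a local unitary invariant random tensor are rescaled limits of finite size precursors. Taking these limits requires an assumption on how the classical cumulants of trace-invariants scale with the dimension. Buc--d'Alch\'e and Lionni obtained moment-cumulant formulae of arbitrary order for three scalings. They inverted them in general for two of these, and for connected invariants in the case of the Gaussian scaling.

We treat every scaling, pure or mixed. We find the optimal normalization of each precursor, compute its limit, and determine exactly which asymptotic cumulants can be recovered from the free cumulants. All of them can be recovered if and only if the scaling satisfies two inequalities involving a single flip of edges. For scalings that are homogeneous under melon insertions, the same inequalities characterize stability under independent sums. We also give a version with no scaling assumption.

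For the Gaussian scaling, the inversion extends to all decreasing invariants and to no other. For tensors with three inputs, this range remains optimal among pairs of complex conjugate tensors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The tensors in this paper have $D$ inputs, each with values in $[N]=\{1,\dots,N\}$. They are either \emph{mixed}, $A=(A_{\bm i;\bm j})$, or \emph{pure}, $(T,\bar T)=(T_{\bm i},\bar T_{\bm j})$, where $\bm i,\bm j\in[N]^D$. A tensor product $U=U_1\otimes\dots\otimes U_D$ of unitary matrices acts by
\[
A\mapsto UAU^\dagger,\qquad (T,\bar T)\mapsto(UT,\bar U\bar T),
\]
and a random tensor whose law is preserved by these maps is called \emph{local unitary (LU) invariant}. Such laws are the natural models of random multipartite quantum states. They are described by the classical cumulants $\Phi_\bsig$ of trace-invariants, indexed by $D$-tuples of permutations $\bsig\in\Sym_n^D$.

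For $D=1$, the limits of these quantities are equivalent to the free cumulants \cite{NS} and their higher order versions \cite{CMSS}, which are additive for independent invariant matrices. Collins, Gurau and Lionni \cite{CGL3} defined additive finite size precursors $\cK_\bsig$ for every $D$, and studied their limits, mostly at first order, for tensors that scale like Gaussian or Wishart tensors. Nechita and Park \cite{NP} developed a first order theory for mixed tensors that scale like tensor products of matrices.

Buc--d'Alch\'e and Lionni \cite{BL} reached arbitrary orders. They assume that
\begin{equation}\label{eq:scaling}
\Phi_\bsig=N^{r(\bsig)}\bigl(\varphi_\bsig+o(1)\bigr)
\end{equation}
for one of three functions $r$. For the matrix product scaling and for a pure scaling associated with an exponent $\varepsilon$, they express the limits $\kappa_\bsig$ of the precursors in terms of the $\varphi_\bsig$, and conversely \cite[Thms.~4.4 and 5.12]{BL}. For the Gaussian scaling they compute all the $\kappa_\bsig$, but obtain the inverse relation only for connected $\bsig$ \cite[Thm.~5.6]{BL}. Further values of $\varphi_\bsig$ for the Gaussian tensor itself have since been computed \cite{PS,Smi}. To our knowledge, neither the general inversion problem in the Gaussian scaling nor the question of which scalings lead to an invertible theory has been settled.

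\

We answer both questions. Our results are the following.
\begin{itemize}
\item In Sec.~\ref{sec:adm} we call $r$ \emph{admissible} if it satisfies two inequalities involving one flip of edges. Every $r$ has a smallest admissible majorant $\hat r$, given by an explicit formula. The two scalings inverted in \cite{BL} turn out to be the smallest admissible ones, up to normalization.
\item In Sec.~\ref{sec:main} we prove the main result, Thm.~\ref{thm:main}. For any $r$, the optimal scale of $\cK_\bsig$ is $N^{\hat r(\bsig)-nD}$, and $\varphi_\bsig$ is a function of the free cumulants if and only if $\hat r(\bsig)=r(\bsig)$. Explicit formulae hold in both directions. An invertible theory therefore exists exactly for admissible scalings, whatever normalization is used for the precursors. Thm.~\ref{thm:free} removes assumption \eqref{eq:scaling} altogether.
\item In Sec.~\ref{sec:sums} we show that the criterion is not an artifact of the choice of precursors. For scalings that are homogeneous under melon insertions, the class of tensors satisfying \eqref{eq:scaling} is stable under independent sums if and only if $r$ is admissible.
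\item In Sec.~\ref{sec:gauss} we find the exact range of the inversion for the Gaussian scaling. It consists of the tuples called decreasing in \cite{BL}. For $D\ge3$, the full inversion is false and the Gaussian scaling is not stable under sums.
\end{itemize}

As in \cite{BL}, $A$ need not be Hermitian and $\bar T$ need not be the conjugate of $T$. We call a tensor \emph{physical} if $A$ is positive semi-definite, or if $\bar T$ is the conjugate of $T$. All our formulae apply to physical tensors, but the examples proving optimality in Secs.~\ref{sec:main} and \ref{sec:sums} need not be physical. For the Gaussian scaling we also construct physical examples. They cover every non-decreasing tuple when $D=3$, and a family containing all disconnected melonic tuples when $D\ge4$. We do not know whether physical examples exist for the remaining tuples when $D\ge 4$.

\section{Notations and prerequisites}

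We treat the two cases together, with $D\ge1$ in the mixed case and $D\ge2$ in the pure case. The letter $X$ stands for $A$ or for $(T,\bar T)$.

\subsection{Partitions, permutations and flips}

\paragraph{Colored graphs.}
A tuple $\bsig\in\Sym_n^D$ has \emph{degree} $n$. Its graph has white vertices $k$ and black vertices $\bar k$, for $k\in[n]$, and an edge of color $c\in[D]$ between $k$ and $\overline{\sigma_c(k)}$. In the mixed case only, we add an edge of color $0$ between $k$ and $\bar k$. We write $\Pi(\bsig)$ for the partition of the $2n$ vertices into connected components, $K(\bsig)$ for its number of blocks, and $\sqcup$ for the disjoint union. A permutation $\eta$ is identified with the tuple $(\eta,\dots,\eta)$, and $K(\bsig,\eta)=\#(\Pi(\bsig)\vee\Pi(\eta))$.

Two tuples are equivalent, written $\bsig\sim\btau$, if their colored graphs are isomorphic. This means $\btau=\eta\bsig\eta^{-1}$ in the mixed case and $\btau=\eta\bsig\nu$ in the pure case, for some $\eta,\nu\in\Sym_n$. A \emph{class function} is a function on tuples of all degrees that is constant on equivalence classes.

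\paragraph{Partitioned tuples.}
In analogy with the partitioned permutations of \cite{CMSS}, a \emph{partitioned tuple} is a pair $(\pi,\btau)$ with $\btau\in\Sym_n^D$ and $\pi\ge\Pi(\btau)$. Class functions are extended to such pairs multiplicatively, and exponents additively:
\[
f_{\pi,\btau}=\prod_{B\in\pi}f_{\btau|_B},\qquad r(\pi,\btau)=\sum_{B\in\pi}r(\btau|_B).
\]
Sums and maxima over $(\pi,\btau)$ run over partitioned tuples of the same degree as $\bsig$. The one-block partition is denoted by $1$, and $\mu_\pi=(-1)^{\#\pi-1}(\#\pi-1)!$, so that $\sum_{\pi\ge P}\mu_\pi=\delta_{P,1}$.

\paragraph{Distances.}
Let $\#\nu$ be the number of cycles of $\nu\in\Sym_n$, and set $|\nu|=n-\#\nu$, $\#\bsig=\sum_c\#\sigma_c$ and $d(\bsig,\btau)=\sum_c|\tau_c^{-1}\sigma_c|$. We will constantly use
\begin{equation}\label{eq:ell}
\ell_\bsig(\pi,\btau)=d(\bsig,\btau)+2\bigl(\#(\pi\vee\Pi(\bsig))-1\bigr).
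\end{equation}

\paragraph{Flips.}
The \emph{flip} of color $c\in[D]$ at two white vertices $a\ne b$ replaces $\sigma_c$ by $\sigma_c\circ(a\,b)$. This is the usual exchange of the endpoints of two edges of the same color. The distance $d(\bsig,\btau)$ is the least number of flips leading from $\bsig$ to $\btau$. For a partition $P$, let $P^{ab}$ be obtained by merging the blocks of $a$ and $b$.

\begin{lemma}\label{lem:flip}
Let $\bsig'$ be obtained from $\bsig$ by a flip at $a,b$.
\begin{enumerate}
\item We have $\Pi(\bsig')\le\Pi(\bsig)^{ab}$, with equality if $a$ and $b$ lie in different components of $\bsig$.
\item If $a$ and $b$ lie in different blocks of $\Pi(\bsig)\vee\Pi(\btau)$, then $d(\bsig',\btau)=d(\bsig,\btau)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two new edges lie in the merged block. Every edge belongs to a two-colored cycle, so deleting one edge from each of two components leaves both connected, and the new edges join them. In the second statement, $a$ and $b$ lie in different cycles of $\tau_c^{-1}\sigma_c$, which the flip merges.
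\end{proof}

A \emph{connected sum} of $\bsig_1$ and $\bsig_2$ is obtained from $\bsig_1\sqcup\bsig_2$ by a flip with $a$ in $\bsig_1$ and $b$ in $\bsig_2$. The tuples $\bsig_1,\bsig_2$ may themselves be disconnected. A \emph{melon insertion} is a connected sum with the tuple $\id_1$ of degree one. We write $\bom_c\in\Sym_2^D$ for the connected sum of color $c$ of two copies of $\id_1$. A tuple is \emph{melonic} if each of its components arises from $\id_1$ by melon insertions.

\subsection{Classical cumulants and finite size precursors}

All random tensors are assumed to have finite moments. The trace-invariants are
\[
\Tr_\bsig(A)=\sum_{\bm j:[n]\to[N]^D}\ \prod_{k=1}^nA_{\bm j\circ\bsig(k);\,\bm j(k)},\qquad \bm j\circ\bsig=(j_c\circ\sigma_c)_{c\in[D]},
\]
and $\Tr_\bsig(T,\bar T)=\Tr_\bsig(T\otimes\bar T)$. The joint classical cumulant of the trace-invariants of the components of $\bsig$ is
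\[
\Phi_\bsig[X]=\sum_{\pi\ge\Pi(\bsig)}\mu_\pi\prod_{B\in\pi}\E\bigl[\Tr_{\bsig|_B}(X)\bigr].
\]
By the formula of Leonov and Shiryaev \cite{LS}, if $Q\ge\Pi(\btau)$, the joint cumulant of the variables $\Tr_{\btau|_B}(X)$, $B\in Q$, equals
\begin{equation}\label{eq:LS}
\sum_{\pi\ge\Pi(\btau),\ \pi\vee Q=1}\Phi_{\pi,\btau}[X].
\end{equation}

Let $\mathrm W_N$ be the unitary Weingarten function. For $N\ge n$, the precursors of \cite{CGL3} are defined by
\[
\Gb_\bsig=\sum_{\btau\in\Sym_n^D}\E[\Tr_\btau(X)]\prod_{c=1}^D\mathrm W_N(\tau_c^{-1}\sigma_c),\qquad
\cK_\bsig=\sum_{\pi\ge\Pi(\bsig)}\mu_\pi\Gb_{\pi,\bsig}.
\]
It is convenient to set $\cR_\bsig=N^{nD}\cK_\bsig$. We use the following facts from \cite[Sec.~4]{CGL3}, recalled in \cite[Sec.~2]{BL}. The transformation defining $\Gb$ is invertible, and for LU-invariant $X$,
\begin{equation}\label{eq:entries}
\E[\Tr_\bsig(X)]=\sum_\btau N^{nD-d(\bsig,\btau)}\Gb_\btau,\qquad
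\E\Bigl[\prod_{k=1}^nA_{\bm i(k);\bm j(k)}\Bigr]=\sum_\btau\delta_{\bm i,\bm j\circ\btau}\,\Gb_\btau,
\end{equation}
with $A=T\otimes\bar T$ in the pure case. Moreover, $\cK_\bsig$ is a joint cumulant of entries of $X$. In particular, for independent LU-invariant $X$ and $Y$,
\begin{equation}\label{eq:add}
\cK_\bsig[X+Y]=\cK_\bsig[X]+\cK_\bsig[Y].
\end{equation}

A factorization $\nu=(a_1\,b_1)\cdots(a_k\,b_k)$ is \emph{monotone} if $a_i<b_i$ and $b_1\le\dots\le b_k$. Let $h_k(\bsig;\pi,\btau)$ be the number of $D$-tuples of monotone factorizations of the $\tau_c^{-1}\sigma_c$, of total length $k$, whose transpositions link together all the blocks of $\pi\vee\Pi(\bsig)$. We set
\[
\Gamma_\bsig(\pi,\btau)=(-1)^{\ell}\,h_\ell(\bsig;\pi,\btau),\qquad \ell=\ell_\bsig(\pi,\btau).
\]
This is the leading coefficient of the cumulant Weingarten function of \cite{CGL1}, written $\Gamma[\pi\vee\Pi(\bsig),\bsig\btau^{-1}]$ in \cite{BL}.

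\begin{theorem}[\cite{CGL1,CGL3,BL}]\label{thm:finite}
For $N\ge n$ and $\bsig\in\Sym_n^D$,
\begin{align}
\Phi_\bsig&=\sum_{(\pi,\btau):\ \pi\vee\Pi(\bsig)=1}N^{-\ell_\bsig(\pi,\btau)}\,\cR_{\pi,\btau},\label{eq:F1}\\
\cR_\bsig&=\sum_{(\pi,\btau)}N^{-\ell_\bsig(\pi,\btau)}\bigl(\Gamma_\bsig(\pi,\btau)+O(N^{-1})\bigr)\Phi_{\pi,\btau},\label{eq:F2}
\end{align}
where the implicit constant depends only on $n$ and $D$. Furthermore, $\Gamma_\bsig(\pi,\btau)\ne0$.
\end{theorem}
A short proof in the present notation is given in App.~\ref{app}.

\subsection{Scalings}

A \emph{scaling} is a real class function $r$. We denote by $\cC_r$ the class of sequences $X=(X_N)$ of LU-invariant random tensors satisfying \eqref{eq:scaling} for every $\bsig$. The \emph{asymptotic cumulants} $\varphi_\bsig$ are allowed to vanish. Multiplying the tensors by a power of $N$ adds a multiple of $n$ to $r$.

The three scalings of \cite{BL} are the matrix product scaling $\#\bsig-2(K(\bsig)-1)$ in the mixed case and, in the pure case, the Gaussian scaling $\rG(\bsig)=n-\delta(\bsig)$ and the scaling $n+2-\varepsilon(\bsig)$, where
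\[
\delta(\bsig)=\min_{\eta:\ K(\bsig,\eta)=1}d(\bsig,\eta),\qquad
\varepsilon(\bsig)=\min_{\eta\in\Sym_n}\bigl(2K(\bsig,\eta)+d(\bsig,\eta)\bigr).
\]

\section{Admissible scalings}\label{sec:adm}

In this section, exponents may take the value $-\infty$.

\subsection{The admissible envelope}

\begin{definition}
A class function $r$ is \emph{admissible} if
\begin{align}
r(\bsig')&\le r(\bsig)+1&&\text{whenever $\bsig$ and $\bsig'$ differ by a flip},\tag{A1}\label{A1}\\
r(\bsig_1)+r(\bsig_2)&\le r(\bsig)+1&&\text{whenever $\bsig$ is a connected sum of $\bsig_1$ and $\bsig_2$}.\tag{A2}\label{A2}
\end{align}
The \emph{envelope} of an arbitrary class function $r$ is
\begin{equation}\label{eq:env}
\hat r(\bsig)=\max_{(\pi,\btau)}\bigl(r(\pi,\btau)-\ell_\bsig(\pi,\btau)\bigr),
\end{equation}
and $\cF_r(\bsig)$ is the set of partitioned tuples achieving the maximum.
\end{definition}

\begin{prop}\label{prop:env}
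The envelope $\hat r$ is the smallest admissible function that is at least $r$. In particular, $r$ is admissible if and only if $\hat r=r$.
\end{prop}
\begin{proof}
The pair $(1,\bsig)$ shows that $\hat r\ge r$, and the envelope is increasing in $r$. It is therefore enough to show that $\hat r\le r$ for admissible $r$, and that $\hat r$ is always admissible.

Let $r$ be admissible. If $\btau'$ is obtained from $\btau$ by a flip at $a,b$, then
\[
r(\pi,\btau)\le r(\pi^{ab},\btau')+1 .
\]
This is \eqref{A1} if $a$ and $b$ lie in the same block of $\pi$, and \eqref{A2} otherwise. Going from $\btau$ to $\bsig$ in $d(\bsig,\btau)$ flips, we reach a pair $(\pi',\bsig)$ with $\pi'\ge\pi\vee\Pi(\bsig)$. Performing the same flip twice then merges two blocks of $\pi'$ without changing $\bsig$. Hence
\[
r(\pi,\btau)\le r(\bsig)+d(\bsig,\btau)+2(\#\pi'-1)\le r(\bsig)+\ell_\bsig(\pi,\btau),
\]
that is, $\hat r\le r$.

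Now let $r$ be arbitrary, let $\bsig'$ be obtained from $\bsig$ by a flip at $a,b$, and set $P=\pi\vee\Pi(\bsig)$. If $a$ and $b$ lie in the same block of $P$, then $\pi\vee\Pi(\bsig')\le P$, so $\ell_\bsig(\pi,\btau)\le\ell_{\bsig'}(\pi,\btau)+1$. If they lie in different blocks, Lemma~\ref{lem:flip} shows that the flip increases the distance by one and decreases the number of blocks by one, so
\begin{equation}\label{eq:join}
\ell_{\bsig'}(\pi,\btau)=\ell_\bsig(\pi,\btau)-1 .
\end{equation}
In both cases $\ell_\bsig\le\ell_{\bsig'}+1$, which gives \eqref{A1} for $\hat r$.

Finally, take $(\pi_i,\btau_i)\in\cF_r(\bsig_i)$ for $i=1,2$, and let $(\pi,\btau)$ be their disjoint union. Then $\ell_{\bsig_1\sqcup\bsig_2}(\pi,\btau)=\ell_{\bsig_1}(\pi_1,\btau_1)+\ell_{\bsig_2}(\pi_2,\btau_2)+2$. By \eqref{eq:join}, a connected sum $\bsig$ satisfies $\ell_\bsig(\pi,\btau)=\ell_{\bsig_1}(\pi_1,\btau_1)+\ell_{\bsig_2}(\pi_2,\btau_2)+1$. This gives \eqref{A2} for $\hat r$.
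\end{proof}

For the two scalings that they invert, Buc--d'Alch\'e and Lionni prove the inequality $\hat r\le r$ using Euler's relation, and describe the equality cases as forests of permutations \cite[Lemmata 4.5 and 5.13]{BL}.

\subsection{Examples}

\begin{prop}\label{prop:min}
The smallest admissible function with $r(\id_1)=1$ is
\[
\rmin(\bsig)=\begin{cases}\#\bsig-2(K(\bsig)-1)-n(D-1)&\text{in the mixed case},\\ n+2-\varepsilon(\bsig)&\text{in the pure case}.\end{cases}
\]
In the pure case, $\rmin$ is the envelope of the Gaussian scaling.
\end{prop}
\begin{proof}
Let $e$ equal $1$ in degree one and $-\infty$ in all other degrees. Then $e(\pi,\btau)$ is finite, and equal to $n$, only when all blocks of $\pi$ have degree one. This means $\btau=\id_n$ in the mixed case and $\btau=(\eta,\dots,\eta)$ in the pure case, with $\pi=\Pi(\btau)$. Formula \eqref{eq:env} gives $\hat e=\rmin$. Since $e\le\rG\le\rmin$, the envelope of $\rG$ is also $\rmin$.
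\end{proof}

\begin{ex}[A family of admissible scalings]\label{ex:family}
The following family is modeled on the ansatz of \cite{CGL2}. Take $a_c\ge0$ and $a_{cc'}=a_{c'c}\ge0$, with $a_c=0$ in the pure case, and set
\[
r(\bsig)=\alpha n+\gamma-\beta\bigl(K(\bsig)-1\bigr)-\sum_ca_c|\sigma_c|-\sum_{c<c'}a_{cc'}|\sigma_c^{-1}\sigma_{c'}|,\qquad b_c=a_c+\sum_{c'\ne c}a_{cc'} .
\]
A flip of color $c$ that preserves the components changes $r$ by at most $b_c$. A flip that joins two components changes it by $\beta-b_c$. For a connected sum, $r(\bsig_1)+r(\bsig_2)-r(\bsig)=\gamma+b_c$. So $r$ is admissible as soon as $b_c$, $\gamma+b_c$ and $|\beta-b_c|$ are at most $1$ for every $c$.

In particular, the mixed scaling $\#\bsig-\beta(K(\bsig)-1)$ is admissible if and only if $0\le\beta\le2$; necessity follows from the flip between $\id_2$ and $\bom_c$. The matrix product scaling is the endpoint $\beta=2$. By \cite{LS}, tensor products of independent unitarily invariant matrices with i.i.d.\ bounded eigenvalues satisfy \eqref{eq:scaling} with $\beta=1$.
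\end{ex}

\begin{ex}[Wishart scalings]
Wishart tensors of parameters $(N^D,N^{D'})$ have the mixed scaling $r(\bsig)=n-\min_{K(\bsig,\eta)=1}(d(\bsig,\eta)+D'|\eta|)$, see \cite[Sec.~2.5]{BL}. Let $f$ equal $n-D'(n-1)$ on the tuples $(\eta,\dots,\eta)$ with $\eta$ an $n$-cycle, and $-\infty$ elsewhere. Then $f\le r\le\hat f$, so
\[
\hat r(\bsig)=\hat f(\bsig)=n+2-\min_\eta\bigl(2K(\bsig,\eta)+d(\bsig,\eta)+D'|\eta|\bigr).
\]
\end{ex}

\section{Tensorial free cumulants for an arbitrary scaling}\label{sec:main}

\subsection{Tensorial free cumulants of arbitrary order}

\begin{theorem}\label{thm:main}
Let $r$ be any scaling, pure or mixed, and let $X\in\cC_r$.
\begin{enumerate}
\item For every $\bsig\in\Sym_n^D$,
\begin{equation}\label{eq:kappa}
\cK_\bsig[X]=N^{\hat r(\bsig)-nD}\bigl(\kappa_\bsig+o(1)\bigr),\qquad
\kappa_\bsig=\sum_{(\pi,\btau)\in\cF_r(\bsig)}\Gamma_\bsig(\pi,\btau)\,\varphi_{\pi,\btau}.
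\end{equation}
The exponent is optimal: for each $\bsig$, some element of $\cC_r$ has $\kappa_\bsig\ne0$.
\item The inverse relations are
\begin{equation}\label{eq:inverse}
\sum_{\substack{(\pi,\btau)\in\cF_{\hat r}(\bsig)\\ \pi\vee\Pi(\bsig)=1}}\kappa_{\pi,\btau}=
\begin{cases}\varphi_\bsig&\text{if }\hat r(\bsig)=r(\bsig),\\ 0&\text{otherwise}.\end{cases}
\end{equation}
\item The free cumulants depend only on the $\varphi_\bsig$ with $\hat r(\bsig)=r(\bsig)$. If $\hat r(\bsig)>r(\bsig)$, then $\varphi_\bsig$ takes every complex value among the elements of $\cC_r$ that have the same free cumulants as $X$.
\end{enumerate}
\end{theorem}

The optimality statements rest on the following realization result.

\begin{lemma}\label{lem:real}
Let $f$ be a complex class function. For every $N$, there is a bounded LU-invariant random tensor of size $N$ with $\Phi_\bsig=f_\bsig$ for all $\bsig$ of degree at most $N$. The same holds with $\cK$ in place of $\Phi$.
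\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert \eqref{eq:scaling} in \eqref{eq:F2}. The term $(\pi,\btau)$ has exponent $r(\pi,\btau)-\ell_\bsig(\pi,\btau)$, which gives \eqref{eq:kappa}.

View the formula for $\kappa_\bsig$ as a polynomial in the $\varphi$'s. Two terms that give the same monomial have the same value of $r(\pi,\btau)$, hence the same $\ell_\bsig(\pi,\btau)$. Their coefficients are thus non-zero and of the same sign, and the polynomial is not zero. By Lemma~\ref{lem:real} with $f_\bsig=N^{r(\bsig)}\varphi_\bsig$, every class function $\varphi$ occurs in $\cC_r$. This proves the first statement.

Next insert \eqref{eq:kappa} in \eqref{eq:F1}. The term $(\pi,\btau)$ has exponent $\hat r(\pi,\btau)-\ell_\bsig(\pi,\btau)$. By Prop.~\ref{prop:env}, $\hat r$ is its own envelope, so this exponent is at most $\hat r(\bsig)$, with equality exactly on $\cF_{\hat r}(\bsig)$. Dividing by $N^{\hat r(\bsig)}$ and letting $N\to\infty$ gives \eqref{eq:inverse}.

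Finally, $X$ also belongs to $\cC_{\hat r}$, and its asymptotic cumulants for that scaling are given by the right-hand side of \eqref{eq:inverse}. Since $r$ and $\hat r$ have the same envelope, \eqref{eq:kappa} applied to $\hat r$ expresses $\kappa$ in terms of these numbers alone. By Lemma~\ref{lem:real}, the other $\varphi_\bsig$ can be changed at will.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
For $n\le N$, the monomial $\prod_kA_{(\sigma_1(k),\dots,\sigma_D(k));(k,\dots,k)}$, with $A=T\otimes\bar T$ in the pure case, occurs in $\Tr_\btau$ if and only if $\btau\sim\bsig$. The trace-invariants of the classes of degree at most $N$ are therefore linearly independent.

Consider the vector $(\Tr_\bsig(X))_\bsig$ indexed by these classes, where $X$ ranges over deterministic tensors. If the convex hull of its values were not the whole space, it would lie in a real half-space. Then $\operatorname{Re}\sum_\bsig c_\bsig\Tr_\bsig$ would be bounded above for some $c\ne0$. This is impossible, because a non-constant complex polynomial takes every complex value.

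Hence any prescribed moments $\E[\Tr_\bsig]$ in degrees at most $N$ are attained by a finitely supported law. Applying an independent Haar distributed LU transformation makes this law invariant and does not change these moments. Prescribing $\Phi$ or $\cK$ in degrees at most $N$ is equivalent to prescribing the moments.
\end{proof}

\begin{theorem}\label{thm:equiv}
For a scaling $r$, the following are equivalent.
\begin{enumerate}
\item[(a)] The scaling $r$ is admissible.
\item[(b)] A sequence $X$ of LU-invariant random tensors belongs to $\cC_r$ if and only if $N^{nD-r(\bsig)}\cK_\bsig[X]$ converges for every $\bsig$.
\item[(c)] There are numbers $a_N(\bsig)>0$ such that, for all $X\in\cC_r$, the quantities $a_N(\bsig)\cK_\bsig[X]$ converge and their limits determine the asymptotic cumulants of $X$.
\end{enumerate}
In that case, \eqref{eq:kappa} and \eqref{eq:inverse} are mutually inverse, and every class function is the family of free cumulants of some $X\in\cC_r$.
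\end{theorem}
\begin{proof}
Assume (a), so that $\hat r=r$. One direction of (b) is \eqref{eq:kappa}, and the other follows from \eqref{eq:F1} as in the proof of \eqref{eq:inverse}. Statement (c) follows from \eqref{eq:inverse}. The last sentence follows from (b) and Lemma~\ref{lem:real} applied to $\cK$.

Conversely, (b) forces $\hat r=r$, because the exponent in \eqref{eq:kappa} is optimal. Under (c), the same optimality shows that $a_N(\bsig)N^{\hat r(\bsig)-nD}$ has a finite limit. The limits in (c) are then fixed multiples of the $\kappa_\bsig$, and the third part of Thm.~\ref{thm:main} gives $\hat r=r$.
\end{proof}

In view of Prop.~\ref{prop:min}, the invertible relations of \cite[Thms.~4.4 and 5.12]{BL} correspond to the case $r=\rmin$, up to a rescaling of the tensor.

\subsection{Tensors with no prescribed scaling}

Every LU-invariant random tensor supplies its own normalization, which need not be a power of $N$. Define
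\[
w_\bsig=\max_{(\pi,\btau)}N^{-\ell_\bsig(\pi,\btau)}|\Phi_{\pi,\btau}|,\qquad
w'_\bsig=\max_{(\pi,\btau)}N^{-\ell_\bsig(\pi,\btau)}|\cR_{\pi,\btau}| .
\]

\begin{theorem}\label{thm:free}
There is a constant $C=C(n,D)$ such that $C^{-1}w_\bsig\le w'_\bsig\le Cw_\bsig$ for every LU-invariant random tensor of size $N\ge\max(n,2)$ and every $\bsig\in\Sym_n^D$. Every sequence of such tensors has a subsequence along which, with the convention $0/0=0$, all the limits
\[
\varphi_\bsig=\lim\frac{\Phi_\bsig}{w_\bsig},\qquad
\kappa_\bsig=\lim\frac{\cR_\bsig}{w_\bsig},\qquad
\theta_\bsig(\pi,\btau)=\lim\frac{N^{-\ell_\bsig(\pi,\btau)}w_{\pi,\btau}}{w_\bsig}\in[0,1]
\]
exist, and then
\[
\kappa_\bsig=\sum_{(\pi,\btau)}\theta_\bsig(\pi,\btau)\,\Gamma_\bsig(\pi,\btau)\,\varphi_{\pi,\btau},\qquad
\varphi_\bsig=\sum_{(\pi,\btau):\ \pi\vee\Pi(\bsig)=1}\theta_\bsig(\pi,\btau)\,\kappa_{\pi,\btau}.
\]
\end{theorem}
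\begin{proof}
At fixed $N$, the function $\log_Nw$ is the envelope of $\log_N|\Phi|$. Prop.~\ref{prop:env} gives $N^{-\ell_\bsig(\pi,\btau)}w_{\pi,\btau}\le w_\bsig$. By \eqref{eq:F2}, $|\cR_\btau|\le C_0w_\btau$ in degrees at most $n$, for some $C_0=C_0(n,D)\ge1$. Hence $w'_\bsig\le C_0^nw_\bsig$. The reverse bound follows in the same way from \eqref{eq:F1}. All the ratios in the statement are thus bounded, and a diagonal extraction provides the subsequence. It remains to divide \eqref{eq:F1} and \eqref{eq:F2} by $w_\bsig$. If $w_\bsig=0$, all the terms of both relations vanish.
\end{proof}

\section{Sums of independent tensors}\label{sec:sums}

We call a scaling \emph{homogeneous} if every melon insertion increases it by $r(\id_1)-1$, that is, if \eqref{A2} is an equality when $\bsig_2=\id_1$. For instance, $\#\bsig-\beta(K(\bsig)-1)$ is homogeneous for every real $\beta$.

\begin{theorem}\label{thm:sums}
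Let $r$ be a scaling. If $X,Y\in\cC_r$ are independent, then $X+Y\in\cC_{\hat r}$ and
\[
\kappa_\bsig(X+Y)=\kappa_\bsig(X)+\kappa_\bsig(Y)\qquad\text{for all }\bsig.
\]
If $r$ is homogeneous, then $\cC_r$ is stable under independent sums if and only if $r$ is admissible.
\end{theorem}

For the converse, we use a second tensor to produce a flip. Let $\bsig'$ be obtained from $\bsig\in\Sym_n^D$ by a flip of color $c$ at $a,b$. Let $\tilde\bsig$ be obtained from $\bsig$ by inserting a melon on each of the two edges involved. Given a class function $x$ and $t\in\C$, Lemma~\ref{lem:real} provides independent $X$ and $Y$ such that, in degrees at most $N$,
\begin{equation}\label{eq:XY}
\Phi_\btau[X]=N^{r(\btau)}x_\btau,\qquad
\Phi_\btau[Y]=\begin{cases}tN&\text{if }\btau\sim\bom_c,\\0&\text{otherwise}.\end{cases}
\end{equation}
By \eqref{eq:entries}, for $N\ge n+2$ the cumulant $\Phi_{\tilde\bsig}[X+Y]$ is a polynomial in $t$ and finitely many $x_\btau$, of degree bounded in $N$.

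\begin{lemma}\label{lem:probe}
Let $\pi\ge\Pi(\bsig')$ satisfy $\pi^{ab}=1$. The coefficient of the monomial $t\,x_{\pi,\bsig'}$ in $\Phi_{\tilde\bsig}[X+Y]$ is at least $N^{r(\pi,\bsig')}\bigl(N^{-1}-O(N^{-2})\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
The first claim follows from \eqref{eq:add}, \eqref{eq:kappa} and Thm.~\ref{thm:equiv}(b) applied to $\hat r$. It implies stability when $r$ is admissible.

Suppose now that $r$ is homogeneous and that $\cC_r$ is stable. Adding a multiple of $n$ to $r$ affects neither these properties nor admissibility, so we may assume $r(\id_1)=1$. Then $r(\bom_c)=1$ and $r(\tilde\bsig)=r(\bsig)$. The tensors \eqref{eq:XY} belong to $\cC_r$, so $\Phi_{\tilde\bsig}[X+Y]=O(N^{r(\bsig)})$ for every choice of $x$ and $t$. By interpolation, each coefficient of this polynomial is $O(N^{r(\bsig)})$. Lemma~\ref{lem:probe} gives
\[
r(\pi,\bsig')\le r(\bsig)+1 .
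\]
This is \eqref{A1} when $\pi=1$, and \eqref{A2} when $\pi$ has two blocks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Expand $\Phi_{\tilde\bsig}[X+Y]$ by multilinearity. The moments of $Y$ of odd degree vanish, and those of degree $2k$ are proportional to $t^k$. In the pure case, moments with unequal numbers of white and black vertices vanish by invariance under phases. The terms linear in $t$ are therefore those in which $Y$ occupies a set $S$ of two white and two black vertices.

Since the moments of $Y$ of degree one vanish, only partitions that keep $S$ in one block contribute to the sum defining the cumulant. We may thus multiply the components meeting $S$ into a single random variable, and take the expectation over $Y$ in that variable. For $\eta\in\Sym_2$, let $P_\eta$ be the product of two Kronecker symbols joining the white and black vertices of $S$ according to $\eta$. By \eqref{eq:entries} and the values of $\mathrm W_N$ on $\Sym_2$, the expectation replaces the vertices of $S$ by
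\[
tN\sum_{\brho\sim\bom_c}\ \bigotimes_{c'=1}^D\frac{P_{\rho_{c'}}-N^{-1}P_{\rho_{c'}(1\,2)}}{N^2-1}.
\]
Contract the factor of color $c'$ with the edges of that color in $\tilde\bsig$. There are three cases.
\begin{itemize}
\item If two of these edges lie inside $S$, the result is $0$ or $1$.
\item If one lies inside $S$, the two external edges are joined, with coefficient $0$ or $1/N$.
\item If none lies inside $S$, the four external edges are reconnected in two ways, with coefficients $1/(N^2-1)$ and $-1/(N(N^2-1))$.
\end{itemize}
The coefficient of $t$ is therefore a linear combination of a bounded number of joint cumulants of trace-invariants of $X$, in which every negative coefficient is $O(N^{-2})$. By \eqref{eq:LS}, each of these cumulants is a sum of terms $\Phi_{\pi',\btau}[X]$ with non-negative integer coefficients. A cumulant of several variables, one of which is constant, is simply zero.

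Now let $S$ be the set of the four inserted vertices, and take $\brho=\bom_c$. Each color $c'\ne c$ contributes $1$, and the term $P_{(1\,2)}$ of color $c$ produces $\bsig'$ with coefficient $N/(N^2-1)$. The corresponding cumulant is \eqref{eq:LS} for $\btau=\bsig'$ and $Q=\Pi(\bsig)^{ab}=\Pi(\bsig')^{ab}$. It contains $\Phi_{\pi,\bsig'}[X]=N^{r(\pi,\bsig')}x_{\pi,\bsig'}$, because $\pi^{ab}=1$. Every other occurrence of this monomial carries the same factor $N^{r(\pi,\bsig')}$, which proves the bound.
\end{proof}

\section{Tensorial free cumulants and the Gaussian scaling}\label{sec:gauss}

We now work in the pure case. Let $G$ be the standard complex Gaussian tensor, with entries of variance $N^{1-D}$. It belongs to $\cC_{\rG}$, and $\varphi_\bsig(G)$ is the number of minimizers in the definition of $\delta(\bsig)$.

Apply Lemma~\ref{lem:flip} to the tuple $(\bsig,\eta)$, which has $D+1$ colors. A flip of $\eta$ between two of its components joins them, and it increases $d(\bsig,\eta)$ by at most $D$. Hence
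\begin{equation}\label{eq:tree}
\delta(\bsig)\le d(\bsig,\eta)+D\bigl(K(\bsig,\eta)-1\bigr)\qquad\text{for all }\eta\in\Sym_n.
\end{equation}
If $\bsig$ is melonic and $D\ge3$, then $\delta(\bsig)=n-1+(D-1)(K(\bsig)-1)$, see \cite[Thm.~2.6]{BL} and \cite[Sec.~5]{CGL3}. The permutation $\eta$ that pairs the two vertices of each inserted melon, and of each initial one, satisfies $K(\bsig,\eta)=K(\bsig)$ and $d(\bsig,\eta)=n-K(\bsig)$. It therefore saturates \eqref{eq:tree}.

\subsection{The exact range of the inverse relations}

We call $\bsig$ \emph{decreasing} if $\delta(\bsig)=\varepsilon(\bsig)-2$. This agrees with the terminology of \cite[Def.~5.1 and Lemma~5.2]{BL}.

\begin{theorem}\label{thm:gauss}
Let $(T,\bar T)\in\cC_{\rG}$. If $\bsig$ is decreasing, then
\[
\varphi_\bsig=\sum_{\substack{(\pi,\btau):\ \pi\vee\Pi(\bsig)=1\\ \varepsilon(\pi,\btau)-2\#\pi+d(\bsig,\btau)=\delta(\bsig)}}\kappa_{\pi,\btau}.
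\]
If $\bsig$ is not decreasing, then $\varphi_\bsig$ is not a function of the free cumulants on $\cC_{\rG}$. All tuples are decreasing if and only if $D=2$.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:min}, the envelope of $\rG$ is $n+2-\varepsilon$, and it agrees with $\rG$ exactly on the decreasing tuples. The first two claims are then Thm.~\ref{thm:main}. For $D=2$, \eqref{eq:tree} gives $\delta\le\varepsilon-2$, and the opposite inequality always holds. For $D\ge3$, we have $\delta(\id_2)=D$ and $\varepsilon(\id_2)=4$.
\end{proof}

\begin{remark}
Connected tuples are decreasing, but so are some disconnected ones. This is related to the failure of large $N$ factorization discovered in \cite{GJS}. For an elementary example, let $D=120$ and let $\brho$ list all the elements of $\Sym_5$, so that $\delta(\brho)=\delta(\brho^{-1})=326$. In $\brho\sqcup\brho^{-1}$, pair each vertex with its mirror image. This pairing joins the two components and lies at distance $600<2\cdot326$. So $\brho\sqcup\brho^{-1}$ is decreasing.
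\end{remark}

\subsection{Physical tensors}

Let $A$ be a positive semi-definite LU-invariant mixed tensor independent of $G$. Then $T=A^{1/2}G$ is physical and LU-invariant. Wick's theorem and Moebius inversion give, as in \cite[Prop.~6.12]{BL},
\begin{equation}\label{eq:wick}
\Phi_\brho[T,\bar T]=N^{n(1-D)}\sum_{\eta\in\Sym_n}\Phi_{\brho\eta^{-1}}[A]\qquad\text{for }\brho\in\Sym_n^D.
\end{equation}
On the right-hand side, $\brho\eta^{-1}$ is a mixed tuple with $K(\brho,\eta)$ components.

\begin{theorem}\label{thm:phys}
Let $D\ge3$, and let $\bsig$ be a tuple that is not decreasing. Assume that for some $\eta$, the integers $p=K(\bsig,\eta)$ and $u=\delta(\bsig)-d(\bsig,\eta)$ satisfy
\begin{equation}\label{eq:cond}
\bigl(p=2\text{ and }u=D\bigr)\qquad\text{or}\qquad\bigl(p\ge3\text{ and }u>Dp/2\bigr).
\end{equation}
Then there is a physical $T\in\cC_{\rG}$ with the same free cumulants as $G$ and with $\varphi_\bsig(T)>\varphi_\bsig(G)$. These hypotheses hold for every non-decreasing tuple if $D=3$, and for every disconnected melonic tuple if $D\ge3$.
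\end{theorem}

We will prescribe small fluctuations for the invariants of the covariance $A$. Let $\mathcal I_L$ be the set of classes of connected mixed tuples of degree at most $L$. Consider the real vector space
\[
V_L=\bigl\{x\in\C^{\mathcal I_L}:\ x_{\bnu^{-1}}=\overline{x_\bnu}\bigr\}.
\]
A Hermitian tensor $H$ of size $m$ defines a point $x(H)\in V_L$ by $x_\bnu(H)=m^{-\#\bnu}\Tr_\bnu(H)$.

\begin{lemma}\label{lem:subm}
For every $L$, there are a size $m_L$ and a positive definite tensor $H_L$ of that size such that $|x_\bnu(H_L)-1|\le1/L$ for all $\bnu\in\mathcal I_L$, and such that $H\mapsto x(H)$ is a submersion at $H_L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:phys}]
We first check the last sentence. If $D=3$ and $\bsig$ is not decreasing, some $\eta$ satisfies $u>2(p-1)$, that is, $u\ge2p-1$. This forces $p\ge2$. If $p=2$, then $u=3$ by \eqref{eq:tree}. If $p\ge3$, then $2p-1>3p/2$. If $\bsig$ is melonic and disconnected, we may take $p=K(\bsig)$ and $u=D(p-1)$. Then \eqref{eq:cond} holds, and $\bsig$ is not decreasing since $u>2(p-1)$.

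\emph{The fluctuations.} Let $\bnu_1,\dots,\bnu_p$ be the components of the mixed tuple $\bsig\eta^{-1}$, and let $L$ be at least the degree of $\bsig$. We want a random vector $Z\in V_L$ whose cumulants of order at most $L$ are as follows:
\begin{itemize}
\item the second cumulant of $Z_\bnu$ and $Z_{\bnu'}$ is $1+\delta_{\bnu',\bnu^{-1}}$;
\item if $p\ge3$, the joint cumulants of $Z_{\bnu_1},\dots,Z_{\bnu_p}$ and of $Z_{\bnu_1^{-1}},\dots,Z_{\bnu_p^{-1}}$ equal a real number $\theta$;
\item all the others vanish.
\end{itemize}
These conditions respect complex conjugation, so they prescribe real moments on $V_L$, depending continuously on $\theta$. For $\theta=0$ they are the moments of a non-degenerate Gaussian vector. Those moments form an interior point of the convex hull of the moment vectors of point masses. Otherwise, separation would give a non-constant, non-negative polynomial with zero Gaussian expectation. They are thus interior to the convex hull of finitely many such vectors. For all small $\theta$, the vector $Z$ therefore exists, with values in a finite set that does not depend on $\theta$.

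\emph{The covariance.} If $p\ge3$, take $\theta=N^{Dp/2-u}$, which tends to $0$ by \eqref{eq:cond}. By Lemma~\ref{lem:subm}, for $N$ large enough in terms of $L$, there is a random positive definite $H$ of size $m_L$, taking finitely many values, such that
\[
x(H)=x(H_L)+N^{-D/2}Z .
\]
Let $L=L(N)$ tend to infinity so slowly that this holds for all large $N$ and $m_L/N\to0$. Set $q=\lfloor N/m_L\rfloor$. Tensor $H$ with the identity of size $q$ on each input, complete with zeros to size $N$, and apply an independent Haar distributed LU transformation. The resulting tensor $A$ is positive semi-definite and satisfies $\Tr_\bnu(A)=(m_Lq)^{\#\bnu}x_\bnu(H)$ for $\bnu\in\mathcal I_L$. Note that $m_Lq/N\to1$.

\emph{The tensor.} Let $T=A^{1/2}G$, and fix $\brho$ of degree $n$. For large $N$, \eqref{eq:wick} reads
\[
\Phi_\brho[T,\bar T]=\sum_{\xi\in\Sym_n}N^{n-d(\brho,\xi)}\,c_\xi\,(1+o(1)),
\]
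where $c_\xi$ is the joint cumulant of the $x_\bnu(H)$ for the components $\bnu$ of $\brho\xi^{-1}$. There are three kinds of non-zero terms.
\begin{itemize}
\item If $K(\brho,\xi)=1$, then $c_\xi\to1$. These terms add up to $N^{\rG(\brho)}(\varphi_\brho(G)+o(1))$.
\item If $K(\brho,\xi)=2$, then $c_\xi$ is $N^{-D}$ or $2N^{-D}$. By \eqref{eq:tree} the term is $O(N^{\rG(\brho)})$. It has exactly this order only if $\delta(\brho)=d(\brho,\xi)+D$, and then $\brho$ is not decreasing, since $D>2$.
\item If $p\ge3$ and the components are $\bnu_1,\dots,\bnu_p$ or their inverses, then $c_\xi=N^{-u}$ and $d(\brho,\xi)=d(\bsig,\eta)$. Here $\brho$ is equivalent to $\bsig$ or $\bsig^{-1}$, so it is not decreasing, and the term is asymptotic to $N^{\rG(\brho)}$.
\end{itemize}
Hence $T\in\cC_{\rG}$, and $\varphi_\brho(T)=\varphi_\brho(G)$ for all decreasing $\brho$. By the third part of Thm.~\ref{thm:main}, $T$ and $G$ have the same free cumulants. All terms of the last two kinds are positive, and for $\brho=\bsig$ the term $\xi=\eta$ contributes to the limit. So $\varphi_\bsig(T)>\varphi_\bsig(G)$.
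\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subm}]
In size $L$, the polynomials $\Tr_\bnu$, $\bnu\in\mathcal I_L$, are linearly independent by the proof of Lemma~\ref{lem:real}, and they vanish at $0$. No non-trivial linear combination of them is constant on Hermitian tensors, since these form a real form of the space of all tensors. The images of the differentials of $H\mapsto(\Tr_\bnu(H))_\bnu$ therefore span $V_L$, and finitely many points $H^{(i)}$ suffice to span it.

Connected invariants are additive under direct sums, so the map $x$ is a submersion at $\bigoplus_iH^{(i)}$. Since $x$ is polynomial, it is a submersion on a dense set of Hermitian tensors of that size. We choose $H_L$ in this set and close to the identity, where all the $x_\bnu$ equal $1$.
\end{proof}

We end by showing that sums of physical tensors can leave the Gaussian scaling. The scale $N^{n+2-\varepsilon(\bsig)}$ given by Thm.~\ref{thm:sums} is then needed to describe them.

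\begin{prop}
Let $D\ge3$, and let $T,T'\in\cC_{\rG}$ be independent and physical. If both satisfy $\varphi_{\bom_1}\ne\varphi_{\id_1}^2$, then $T+T'\notin\cC_{\rG}$. Such tensors exist.
\end{prop}
\begin{proof}
View $T$ as an $N\times N^{D-1}$ matrix. Let $M=TT^\dagger$, so that $\Tr_{\bom_1}(T,\bar T)=\Tr M^2$, and let $M_0$ be the traceless part of $M$. Define $M'$ and $M'_0$ in the same way from $T'$. By invariance, we may replace $T'$ by $(U_1\otimes\dots\otimes U_D)T'$, with independent Haar distributed $U_c$. Averaging $\Tr_{\bom_1}$ of the sum over $U_2,\dots,U_D$ gives
\[
\Tr M^2+\Tr M'^2+2N^{1-D}\Tr M\Tr M'+2\Tr(MU_1M'U_1^\dagger).
\]
By Schur orthogonality, the variance of this expression over $U_1$ is $4\Tr M_0^2\,\Tr M_0'^2/(N^2-1)$. Conditional expectations do not increase the variance, so
\[
\Phi_{\bom_1\sqcup\bom_1}[T+T']\ge\frac{4}{N^2-1}\,\E[\Tr M_0^2]\;\E[\Tr M_0'^2].
\]
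Since $\E[\Tr M_0^2]=N(\varphi_{\bom_1}-\varphi_{\id_1}^2+o(1))$, the right-hand side has a positive limit. But $\rG(\bom_1\sqcup\bom_1)=2-D<0$.

For an example, let $A$ act as a uniformly random orthogonal projection of rank $\lfloor N/2\rfloor$ on the first input, and as the identity on the others. By \eqref{eq:wick}, $A^{1/2}G$ belongs to $\cC_{\rG}$ and has $\varphi_{\id_1}=\varphi_{\bom_1}=1/2$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:finite}}\label{app}

Let $\pi'\ge\Pi(\bsig)$. Apply \eqref{eq:entries} and the relation $\Gb_\btau=\sum_{\pi\ge\Pi(\btau)}\cK_{\pi,\btau}$ on each block of $\pi'$. This gives
\[
\prod_{B\in\pi'}\E[\Tr_{\bsig|_B}(X)]=\sum_{(\pi,\btau):\ \pi\le\pi'}N^{-d(\bsig,\btau)}\cR_{\pi,\btau}.
\]
Multiplying by $\mu_{\pi'}$ and summing over $\pi'$ yields \eqref{eq:F1}.

By \cite{Nov}, for $N\ge n$, the quantity $N^n\mathrm W_N(\nu)$ is the sum of $(-N)^{-k}$ over all monotone factorizations of $\nu$, where $k$ is the length. Monotone sequences on disjoint sets interleave in exactly one monotone way. Hence $N^{nD}\Gb_{\pi',\bsig}$ is the sum of $(-N)^{-k}\Phi_{\pi,\btau}$ over the pairs $(\pi,\btau)$ with $\pi\le\pi'$, and over the $D$-tuples of monotone factorizations of the $\tau_c^{-1}\sigma_c$ that stay within the blocks of $\pi'$. Here $k$ is the total length. Multiplying by $\mu_{\pi'}$ and summing gives
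\[
\cR_\bsig=\sum_{(\pi,\btau)}\Phi_{\pi,\btau}\sum_{k\ge0}(-N)^{-k}\,h_k(\bsig;\pi,\btau).
\]
The series $\sum_kh_kz^k$ is dominated by $\prod_{b=1}^n(1-(b-1)z)^{-D}$, which converges at $z=1/n$. It remains to show that $h_k=0$ for $k<\ell=\ell_\bsig(\pi,\btau)$ and that $h_\ell>0$.

Let $P=\pi\vee\Pi(\bsig)$. Read the factorizations as a sequence of $k$ flips from $\btau$ to $\bsig$, and merge blocks of $P$ as they become linked. Exactly $\#P-1$ flips merge two blocks. By Lemma~\ref{lem:flip}, each of these increases the distance to $\bsig$ by one. Every other flip decreases it by at most one. Thus $k-(\#P-1)\ge d(\bsig,\btau)+\#P-1$, that is, $k\ge\ell$.

Conversely, every $\nu\in\Sym_n$ has a monotone factorization of length $|\nu|$. Take one for each color, and choose $\#P-1$ transpositions that link the blocks of $P$. In the factorization of color $1$, insert each of them twice in succession, at a position compatible with monotonicity. The product is unchanged and the total length is $\ell$. \qed

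\end{document}
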